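\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fv}{\mathfrak v}
\newcommand{\eps}{\varepsilon}
\newcommand{\hF}{\widehat F}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
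\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\TP}{T^+}
\DeclareMathOperator{\STP}{ST^+}
\DeclareMathOperator{\PT}{PT^+}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Minimality of matrix groups beyond local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the minimality of the special upper triangular group $\STP(n,F)$ for every topological field $F$ and every $n$. For a non-discrete locally retrobounded field $F$, such as a valued field of any rank and characteristic, we show that the group of $F$-points of every isotropic absolutely simple adjoint group is minimal. The minimality of $\SL(n,F)$ is then decided by the roots of unity in the completion of $F$. These results remove local compactness from theorems of Megrelishvili--Shlossberg and Bader--Gelander, and answer two questions of the former authors.

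We also construct a field which is strictly minimal in the sense of Nachbin but not locally retrobounded, which settles an old question. Over this field, $\STP(n,F)$ is minimal exactly when $n$ is odd.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For many classical groups, the natural topology cannot be weakened without losing the Hausdorff axiom; see the survey \cite{DM}. For simple matrix groups and their triangular subgroups, the known proofs of this depend on the local compactness of the field or of its completion. We show that no compactness is needed.

Topological groups and fields are assumed to be Hausdorff, and the fields of coefficients are infinite. A topological group is \emph{minimal} if it has no strictly coarser Hausdorff group topology. It is \emph{totally minimal} if all its Hausdorff quotients are minimal. A subgroup is \emph{relatively minimal} if all coarser Hausdorff group topologies of the ambient group agree on it.

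Let $F$ be a topological field and let $n\ge2$. Besides $\SL(n,F)$, we use the following groups, all with the pointwise topology:
\begin{itemize}
\item $\TP(n,F)$, the invertible upper triangular matrices;
\item $\UT(n,F)$, the upper unitriangular matrices;
\item $\STP(n,F)=\TP(n,F)\cap\SL(n,F)$;
\item $\PT(n,F)=\{g\in\TP(n,F):g_{11}=1\}$, which is a copy of $\TP(n,F)$ modulo scalars.
\end{itemize}
The groups $\PGL(n,F)$ and $\PSL(n,F)$ carry the quotient topologies from $\GL(n,F)$ and $\SL(n,F)$.

\subsection{Main results}

Megrelishvili and Shlossberg \cite[Theorem 3.19]{MS} proved that $\STP(n,F)$ is minimal if $F$ is a local field of characteristic $\ne2$. Our first theorem gives a necessary and sufficient condition over an arbitrary field.

A topological vector space is \emph{minimal} if it has no strictly coarser Hausdorff vector topology. The field $F$ is \emph{strictly minimal} \cite{Na} if it is minimal as a vector space over itself. We call $F$ \emph{$n$-rigid} if $F^\times$ has no strictly coarser Hausdorff group topology $\rho$ for which the map $(F^\times,\rho)\to F^\times$, $t\mapsto t^n$, is continuous. In characteristic $2$, let $F^{(2)}$ be the topological group $F$ with the scalar multiplication $a*x=a^2x$.

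\begin{theorem}\label{t:A}
Let $F$ be a topological field and let $n\geq2$.
\begin{enumerate}
\item $\PT(n,F)$ is minimal if and only if $F$ is strictly minimal.
\item Unless $n=\chr F=2$, the group $\STP(n,F)$ is minimal if and only if $F$ is strictly minimal and $n$-rigid.
\item If $\chr F=2$, then $\STP(2,F)$ is minimal if and only if $F^{(2)}$ is minimal and $F$ is $2$-rigid.
\end{enumerate}
\end{theorem}

By a \emph{V-field} we mean a non-discrete locally retrobounded field (see Section \ref{s:pre}). Examples are the infinite subfields of local fields, $\C_p$, $k((t))$ for any field $k$, all fields with a non-trivial Krull valuation, and all ordered fields. A V-field is strictly minimal and its completion $\hF$ is a field. Write $\mu_n(F)$ for the group of $n$-th roots of unity in $F$. We show that a V-field is $n$-rigid exactly when
\begin{equation}\tag{$R_n$}
\text{every element of prime order in $\mu_n(\hF)$ lies in $F$.}
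\end{equation}
This answers \cite[Question 3.6]{MS}, on the groups $\STP(2^k,F)$. It also shows that the theorem of \cite{MS} quoted above holds in characteristic $2$ (Corollary \ref{c:tri}).

Our second theorem concerns simple groups. Here $G^+$ is the subgroup of $G(F)$ generated by the $F$-points of the unipotent radicals of the parabolic $F$-subgroups.

\begin{theorem}\label{t:B}
Let $F$ be a V-field and let $G$ be a connected, absolutely almost simple, isotropic $F$-group with center $Z$. Let $G^+\le H\le G(F)$, let $\overline H$ be the closure of $H$ in $G(\hF)$, and put $C=\overline H\cap Z(\hF)$.
\begin{enumerate}
\item $H$ is minimal if and only if it contains every element of prime order of the finite group $C$. In particular, $G(F)$ is minimal if $G$ is adjoint or $F$ is complete.
\item $H$ is totally minimal if and only if $C\subseteq H$ and $H/\cl_H(G^+)$ is totally minimal.
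\end{enumerate}
\end{theorem}

Isotropy cannot be dropped (Example \ref{e:aniso}). Among non-discrete locally bounded fields, the hypothesis on $F$ is necessary as well (Proposition \ref{p:conv}). Theorem \ref{t:B} implies that $\PGL(n,F)$ is minimal for every V-field, and that $\SL(n,F)$ is minimal exactly when $(R_n)$ holds. We also decide when these groups are totally minimal (Theorem \ref{t:SL}), which covers \cite[Question 4.13]{MS}. An application to Fermat primes is given in Section \ref{s:fermat}.

It has been an open question whether every strictly minimal field is locally retrobounded; see \cite[p.~487]{Wa} and \cite[Section 2]{MS}. The answer is negative, so Theorem \ref{t:A} yields minimal groups over fields that are not V-fields.

\begin{theorem}\label{t:C}
The field $E=\Q(t_1,t_2,\dots)$ has a metrizable field topology which is strictly minimal but not locally retrobounded. For this topology and $n\ge2$, the group $\STP(n,E)$ is minimal if and only if $n$ is odd.
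\end{theorem}

\subsection{Some known results}

Remus and Stoyanov \cite{RS} proved the total minimality of connected semisimple Lie groups with finite center. Bader and Gelander \cite{BG} obtained it for semisimple groups over all local fields. Bader and Leibtag \cite{BL} showed that, over a local field of characteristic zero, the group of points of a connected algebraic group is minimal if and only if its center is compact.

For subfields of local fields, criteria for the minimality and total minimality of $\SL(n,F)$ are given in \cite[Proposition 5.1, Theorem 4.7]{MS}. Shlossberg \cite{Sh} added that for such fields, in characteristic $\neq2$, the groups $\STP(n,F)$ and $\SL(n,F)$ are minimal simultaneously.

The closest results for more general fields are the following. The case $n=2$ of Theorem \ref{t:A}(1) is due to Megrelishvili \cite{Me98}. For V-fields of characteristic $\ne2$, it is known that $\STP(2,F)$ is minimal, and that $\UT(n,F)$ is relatively minimal in $\STP(n,F)$ when $F$ is complete \cite[Theorem 3.4, Proposition 3.8]{MS}.

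We borrow several ideas. Passing from the corner subgroup to the other entries by commutators comes from \cite{Me95,MS}, and the difference of squares in Lemma \ref{l:corner} comes from \cite{MS}. The contraction in Section \ref{s:simple} is a relative of the Mautner phenomenon used in \cite{BG}. In place of compactness we use the valuation ring that Prestel and Ziegler \cite{PZ} attach to an ultrapower of a V-field. Topologizing a field by convergence in measure, as we do in Section \ref{s:exotic}, goes back to Williamson \cite{Wi}.

\section{Preliminaries}\label{s:pre}

We write $[a,b]=aba^{-1}b^{-1}$, and $e_{ij}(x)$ for the elementary matrix with entry $x$ in position $(i,j)$.

A set $B\subseteq F$ is \emph{bounded} if each neighborhood of $0$ contains $VB$ for some neighborhood $V$ of $0$. Finite unions, sums and products of bounded sets are bounded. The field is \emph{locally bounded} if it has a bounded neighborhood of $0$. It is \emph{locally retrobounded} if $(F\setminus U)^{-1}$ is bounded for every neighborhood $U$ of $0$. The second property implies the first, because $1\notin UU$ gives $U\setminus\{0\}\subseteq(F\setminus U)^{-1}$.

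\begin{fact}\label{f:V}\
\begin{enumerate}
\item \cite[Theorem B.1]{EP} The V-fields are the fields topologized by a non-trivial absolute value or a non-trivial Krull valuation.
\item \cite[Theorems 8.3, 13.8, 13.9]{Wa} A V-field is strictly minimal, and its completion is a V-field.
\item \cite{Na} A finite-dimensional vector space over a complete strictly minimal field has only one Hausdorff vector topology.
\end{enumerate}
\end{fact}

\subsection{Roots of unity}

\begin{lemma}\label{l:root}
Let $F$ be a V-field and let $q\in F[X]$ be monic of degree $d\ge1$. If $q(x_i)\to0$ along an ultrafilter $\cU$, where $x_i\in F$, then $x_i$ converges along $\cU$ to a root of $q$ in $\hF$.
\end{lemma}

\begin{proof}
It suffices to show that $(x_i)$ is Cauchy along $\cU$. If it is not, there is a symmetric neighborhood $U$ of $0$ such that $\{i:x_i\in a+U\}\notin\cU$ for all $a\in F$. Then each member of $\cU$ contains indices $i_0,\dots,i_d$ with $x_{i_r}-x_{i_s}\notin U$ for $r\neq s$. Comparing leading coefficients in Lagrange's interpolation formula gives
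\[
1=\sum_{r=0}^d q(x_{i_r})\prod_{s\ne r}(x_{i_r}-x_{i_s})^{-1}.
\]
The products lie in a fixed bounded set, while the values $q(x_{i_r})$ can be made arbitrarily small. This is a contradiction.
\end{proof}

\begin{lemma}\label{l:rigid}
A V-field is $n$-rigid if and only if it satisfies $(R_n)$.
\end{lemma}

\begin{proof}
Let $\zeta\in\mu_n(\hF)\setminus F$ have prime order. Then $F^\times\to\hF^\times/\langle\zeta\rangle$ is injective and continuous. It is not an embedding, since $\zeta$ is a limit of elements of $F$. The induced topology makes $t\mapsto t^n$ continuous, so $F$ is not $n$-rigid.

Conversely, let $\rho$ witness that $F$ is not $n$-rigid. Choose $t_i$, outside a fixed neighborhood of $1$, which converge to $1$ in $\rho$ along an ultrafilter. Then $t_i^n\to1$, so $t_i\to\zeta\in\mu_n(\hF)\setminus\{1\}$ by Lemma \ref{l:root}. If $\zeta^j\in F$, then both $\zeta^j$ and $1$ are $\rho$-limits of $t_i^j$, and so $\zeta^j=1$. Hence a power of $\zeta$ of prime order violates $(R_n)$.
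\end{proof}

\subsection{Locally bounded fields}

The next lemma is classical. We recall its proof, although it is not needed for Theorems \ref{t:A}--\ref{t:C}.

\begin{lemma}\label{l:lb}
A non-discrete locally bounded field $F$ has a coarser topology which makes it a V-field.
\end{lemma}

\begin{proof}
Let $U$ be a symmetric bounded neighborhood of $0$. Then $\Sigma=\{x:xU\subseteq U\}$ is a bounded neighborhood of $0$ which contains $\pm1$ and is closed under multiplication. Choose $0\ne\lambda\in\Sigma$ with $\lambda(\Sigma+\Sigma)\subseteq\Sigma$. Then $R=\bigcup_j\lambda^{-j}\Sigma$ is an open subring, and its field of fractions is $F$.

If $R\ne F$, then $R$ lies in a proper valuation ring of $F$. This ring is open, so it defines the required topology.

If $R=F$, then for each $a\ne0$ we have $\lambda^j\in a\Sigma$ for all large $j$. Thus $\lambda^j\to0$. A locally bounded field with a non-zero topologically nilpotent element is topologized by a submultiplicative norm \cite{Co}. Its completion has a non-zero bounded multiplicative seminorm \cite[Theorem 1.2.1]{Be}. This restricts to a continuous absolute value on $F$, which is non-trivial since $|\lambda|<1$.
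\end{proof}

\section{Minimality of $\STP(n,F)$}\label{s:tri}

In this section $F$ is any topological field, $H$ is $\STP(n,F)$ or $\PT(n,F)$, and $\tau$ is the pointwise topology. Put $X=F^{(2)}$ if $H=\STP(2,F)$ and $\chr F=2$. In all other cases put $X=F$.

\subsection{The corner subgroup}

The subgroup $e_{1n}(F)$ is closed and normal in $H$, and
\[
g\,e_{1n}(x)\,g^{-1}=e_{1n}(\chi(g)x),\qquad\text{where }\chi(g)=g_{11}/g_{nn}.
\]

\begin{lemma}\label{l:corner}
The subgroup $e_{1n}(F)$ is relatively minimal in $H$ if and only if the vector space $X$ is minimal.
\end{lemma}

\begin{proof}
Let $\sigma\subseteq\tau$ be a Hausdorff group topology on $H$, and let $\rho$ be the topology that it induces on $F\cong e_{1n}(F)$. For sufficiency, it is enough to show that $\rho$ is a vector topology on $X$.

Suppose first that $H\ne\STP(2,F)$. We conjugate by $\diag(1,\dots,1,t^{-1})$ in $\PT(n,F)$, and by $\diag(t,t^{-1},1,\dots,1)$ in $\STP(n,F)$. This shows that $(t,x)\mapsto tx$ is continuous as a map $F^\times\times(F,\rho)\to(F,\rho)$. The identity $sx=(s+1)x-x$ gives continuity at $s=0$ as well.

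If $H=\STP(2,F)$, we find in the same way that $(t,x)\mapsto t^2x$ is continuous for $t\ne0$. In characteristic $2$ we finish with $s*x=(s+1)*x-x$. In other characteristics, given $s_0\in F$, choose $c\neq0$ with $4c^2\ne\pm s_0$, and for $s$ near $s_0$ use
\[
sx=\Big(\frac s{4c}+c\Big)^2x-\Big(\frac s{4c}-c\Big)^2x .
\]

For necessity, let $\rho$ be a strictly coarser Hausdorff vector topology on $X$. The group $H$ acts continuously on $(F,\rho)$ through $\chi$. (When $X=F^{(2)}$, note that $\chi(g)x=g_{11}*x$.) Consider the surjective homomorphism
\[
(F,\rho)\rtimes H\to H,\qquad(x,g)\mapsto e_{1n}(x)g .
\]
Its kernel $\{(-x,e_{1n}(x)):x\in F\}$ is closed, being the graph of a continuous map from a closed subset of $H$ to the Hausdorff space $(F,\rho)$. So the quotient topology is a Hausdorff group topology on $H$, and it is coarser than $\tau$. It makes $e_{1n}$ continuous on $(F,\rho)$, so it differs from $\tau$ on $e_{1n}(F)$.
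\end{proof}

Let $\pi\colon H\to\PT(n,F)$ be the homomorphism $\pi(g)=g/g_{11}$.

\begin{lemma}\label{l:proj}
Let $\sigma\subseteq\tau$ be a group topology on $H$ which agrees with $\tau$ on $e_{1n}(F)$. Then $\pi\colon(H,\sigma)\to(\PT(n,F),\tau)$ is continuous.
\end{lemma}

\begin{proof}
For a row vector $y=(0,y_2,\dots,y_n)$, let $r(y)$ be the identity matrix with $y$ added to its first row. These matrices form an abelian subgroup $R$ of $H$, and
\[
g\,r(y)\,g^{-1}=r(g_{11}\,yg^{-1})\qquad(g\in\TP(n,F)).
\]
In particular, $[r(y),e_{jn}(1)]=e_{1n}(y_j)$ for $1<j<n$. So if $r(y)\to I$ in $\sigma$, then $y_j\to0$ for these $j$. It follows that $e_{1n}(y_n)\to I$ in $\sigma$, and hence $y_n\to0$. Thus $\sigma$ and $\tau$ agree on $R$.

Now let $g$ run through a net which tends to $I$ in $\sigma$. Write $\pi(g)=c\,r(y)$, where $c=\diag(1,D)$ and $D$ is upper triangular of size $n-1$. For each fixed $z$, the matrices $g\,r(z)g^{-1}=r(zc^{-1})$ tend to $r(z)$ in $\sigma$, and hence in $\tau$. Therefore $c\to I$ in $\tau$.

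Fix a diagonal $h\in H$ with $h_{11}\ne h_{jj}$ for all $j>1$. This is possible because $F$ is infinite. We have
\[
[g,h]=\big(c\,[r(y),h]\,c^{-1}\big)\,[c,h].
\]
The left side tends to $I$ in $\sigma$. The factor $[c,h]$ lies in $\UT(n,F)\subseteq H$ and tends to $I$ in $\tau$. So the other factor, which lies in $R$, tends to $I$ in $\sigma$ and hence in $\tau$. Since $c\to I$, we obtain $[r(y),h]\to I$ in $\tau$. The $(1,j)$ entry of this matrix is $(1-h_{11}/h_{jj})y_j$ for $j>1$. Hence $y\to0$ and $\pi(g)\to I$.
\end{proof}

\subsection{Arbitrary topological fields}

\begin{proof}[Proof of Theorem \ref{t:A}]
By Lemma \ref{l:corner}, the minimality of $X$ is necessary in all three cases. Assume from now on that $X$ is minimal. By the two lemmas, $\pi$ is continuous for every coarser Hausdorff group topology on $H$. If $H=\PT(n,F)$, then $\pi$ is the identity, and (1) follows.

Let $H=\STP(n,F)$. Define an embedding $\delta\colon F^\times\to H$ by
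\[
\delta(t)=\diag(t,\dots,t,t^{1-n}),\qquad\text{so that}\qquad\pi(\delta(t))=\diag(1,\dots,1,t^{-n}).
\]
Suppose that $F$ is $n$-rigid, and let $\sigma\subseteq\tau$ be a Hausdorff group topology. The pullback of $\sigma$ under $\delta$ makes $t\mapsto t^n$ continuous, so it is the original topology of $F^\times$. Let $g\to I$ in $\sigma$ and put $t=g_{11}$. Then $\pi(g)\to I$, and $t^{-n}=\det\pi(g)\to1$. Therefore
\[
\delta(t)^{-1}g=\diag(1,\dots,1,t^n)\,\pi(g)\to I\quad\text{in }\tau.
\]
It follows that $\delta(t)\to I$ in $\sigma$. So $t\to1$, and $g=t\,\pi(g)\to I$ in $\tau$. Thus $H$ is minimal.

Conversely, let $H$ be minimal. Let $\rho$ be a coarser Hausdorff group topology on $F^\times$ which makes $t\mapsto t^n$ continuous. The continuous injective homomorphism
\[
H\to(F^\times,\rho)\times\PT(n,F),\qquad g\mapsto(g_{11},\pi(g)),
\]
is an embedding. Its composition with $\delta$ is $\rho$-continuous. So $\delta$ is $\rho$-continuous, and $\rho$ is the original topology.
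\end{proof}

\subsection{When $F$ is a V-field}

\begin{corollary}\label{c:tri}
Let $F$ be a V-field. Except possibly when $n=\chr F=2$, the group $\STP(n,F)$ is minimal if and only if $(R_n)$ holds. In particular:
\begin{enumerate}
\item apart from that case, $\STP(n,F)$ is minimal if $n$ is a power of $2$ or $F$ is complete;
\item if $F$ is a local field of any characteristic, then $\STP(n,F)$ is minimal for all $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem \ref{t:A}, Fact \ref{f:V}(2) and Lemma \ref{l:rigid}. For (1), the only possible root of unity of order $2$ is $-1\in F$. For (2), it remains to treat $n=2$ and $F=\mathbb F_{2^r}((t))$. Here $F^{(2)}$ has dimension $2$ over $F$, so it is minimal by Fact \ref{f:V}(3).
\end{proof}

Question 3.6 of \cite{MS} is posed under a standing assumption of characteristic $\ne2$, so (1) answers it affirmatively. The excluded case is a real exception.

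\begin{example}\label{e:char2}
Give $F=\mathbb F_2(t)$ the $t$-adic topology, and fix $\theta\in\hF\setminus F$. The map
\[
F^{(2)}\to\hF,\qquad a^2+b^2t\mapsto a+b\theta,
\]
is injective and $F$-linear. It is continuous because the valuations of $a^2$ and $b^2t$ have different parity. If $a\to\theta$ and $b=1$, then the images tend to $0$, but $a^2+t$ does not. So $F^{(2)}$ is not minimal, and $\STP(2,F)$ is not minimal. On the other hand, $\SL(2,F)$ is minimal by \cite[Corollary 5.2]{MS}.
\end{example}

\section{Minimality properties of simple groups, $\SL(n,F)$ and $\PGL(n,F)$}\label{s:simple}

Let $F$, $G$, $Z$ and $H$ be as in Theorem \ref{t:B}. We regard $G$ as a closed $F$-subgroup of some $\SL_N$, and write $\fg$ for its Lie algebra.

\subsection{Algebraic facts}

\begin{fact}\label{f:alg}\
\begin{enumerate}
\item {\rm(\cite{Ti}; see also \cite[Ch.~I, \S1.5]{Ma})} The group $G^+$ is Zariski dense in $G$. A subgroup of $G(F)$ normalized by $G^+$ is central or contains $G^+$.
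\item \cite[Th\'eor\`eme 7.2]{BT} There is a non-trivial $F$-homomorphism $\varphi\colon\SL_2\to G$.
\item \cite[\S\S2.1, 2.2]{CGP} A non-trivial $F$-cocharacter $\gamma$ of $G$ defines a parabolic $F$-subgroup $P$. Its unipotent radical is
\[
U=\{u:\lim_{a\to0}\gamma(a)u\gamma(a)^{-1}=1\},
\]
and $P=Z_G(\gamma)U$. The map $(a,u)\mapsto\gamma(a)u\gamma(a)^{-1}$ extends to a morphism $\mathbb A^1\times U\to U$ with value $1$ on $\{0\}\times U$. If $P^-$ and $U^-$ correspond to $\gamma^{-1}$, then the multiplication maps $U^-\times P\to G$ and $U\times P^-\to G$ are open immersions.
\end{enumerate}
\end{fact}

We take $\gamma(a)=\varphi(\diag(a,a^{-1}))$ and $w=\varphi\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $wUw^{-1}=U^-$ and $wU^-w^{-1}=U$. Since $\SL(2,F)$ is generated by elementary matrices, $\gamma(F^\times)\subseteq G^+$. Note also that $U\cap Z$ is trivial.

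Let $\nu>0$ be the largest weight of $\gamma$ on $\fg$, and let $\fv$ be the corresponding weight space. The following description of the last step in the filtration of $U$ is standard.

\begin{lemma}\label{l:vec}
There is an $F$-isomorphism $x$ of the vector group $\fv$ onto a closed subgroup $V\subseteq U$ such that $p\,x(X)p^{-1}=x(\Ad(p)X)$ for $p\in P$ and $X\in\fv$.
\end{lemma}

\begin{proof}
Take a maximal $F$-torus containing the image of $\gamma$. Over the separable closure, let $V$ be generated by the root groups of weight $\nu$. By the commutator relations, $V$ is their direct product, it is centralized by $U$, and it is normalized by $Z_G(\gamma)$. It is Galois stable, and hence defined over $F$.

The root coordinates on $V$ span the space of regular functions which are homogeneous of degree $\nu$ under $\gamma$. This space is defined over $F$ and is stable under $P$. So $V$ is a vector space over $F$ on which $P$ acts linearly. It is therefore equivariantly isomorphic to its tangent space $\fv$.
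\end{proof}

\subsection{A valuation ring in an ultrapower}

Fix an ultrafilter $\cU$ on a set $J$, and let $K=F^J/\cU$. Limits are taken along $\cU$. Let $\cO\subseteq K$ consist of the classes of bounded families, and let $\fm$ consist of the classes of families tending to $0$.

Since $F$ is locally bounded, $\fm$ is a proper ideal of the ring $\cO$. Since $F$ is locally retrobounded, $t\notin\fm$ implies $t^{-1}\in\cO$. Thus $\cO$ is a valuation ring of $K$ with maximal ideal $\fm$. It contains $F$, so $k=\cO/\fm$ is an extension field of $F$. A bar will denote reduction modulo $\fm$.

For an affine $F$-variety $Y$, the points of $Y(K)$ are the classes of families in $Y(F)$. The points of $Y(\cO)$ are the classes of families with bounded coordinates.

The next lemma replaces the Iwasawa decomposition.

\begin{lemma}\label{l:iwa}
$G(K)=G(\cO)P(K)$.
\end{lemma}

\begin{proof}
Let $g\in G(K)$. As $G/P$ is projective and $\cO$ is a valuation ring, the point $gP$ extends to some $\xi\in(G/P)(\cO)$. The image of $U^-$ in $G/P$ is open and isomorphic to $U^-$. By the density of $G^+$, it contains $h^{-1}\bar\xi$ for some $h\in G^+$. Since $\cO$ is local, $h^{-1}\xi$ is the image of some $u\in U^-(\cO)$. Then $g\in huP(K)$.
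\end{proof}

\subsection{Minimality of isotropic groups}

The following proposition is the main step.

\begin{proposition}\label{p:key}
Let $f\colon H\to Q$ be a continuous homomorphism into a topological group, with $f(G^+)\ne\{e\}$. If $g_i\in H$ and $f(g_i)\to e$ along an ultrafilter $\cU$, then $g_i$ converges along $\cU$ to an element of $Z(\hF)$.
\end{proposition}

\begin{proof}
Let $S\subseteq G(K)$ consist of the classes of all families $(h_i)$ in $H$ with $f(h_i)\to e$. This is a subgroup normalized by $G^+$. It contains the class of every family in $H$ which tends to $1$.

\begin{claim}\label{cl:1}
The reduction $\overline S$ of $S\cap G(\cO)$ lies in $Z(k)$.
\end{claim}

Suppose not. The Zariski closure of $\overline S$, over an algebraic closure of $k$, is a non-central subgroup normalized by the dense set $G^+$. It is therefore all of $G$. So some $s\in S\cap G(\cO)$ has its reduction in the open set
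\[
U^-wP^-=wUP^-\cong U^-\times P^-.
\]
Since $\cO$ is local, $s\in U^-(\cO)\,w\,P^-(\cO)$. After discarding a set of indices which is not in $\cU$, we obtain
\[
s_i=u_iwp_i\in H,\qquad f(s_i)\to e,
\]
where $(u_i)$ and $(p_i)$ are bounded families in $U^-(F)$ and $P^-(F)$.

By Fact \ref{f:alg}(1), the kernel of $f$ is central. Fix $1\ne z\in U(F)$, so that $f(z)\ne e$. For $a\neq0$ in a fixed bounded neighborhood of $0$, put
\[
d=\gamma(a)^{-1},\qquad y_i=(wp_i)^{-1}\,(d^{-1}zd)\,(wp_i)\in U^-(F).
\]
The entries of $d^{-1}zd$ are polynomials in $a$. Hence the $y_i$ lie in a bounded set which does not depend on $a$ or $i$. We have $s_iy_is_i^{-1}=u_id^{-1}zdu_i^{-1}$. Conjugating by $d$ gives
\begin{equation}\label{eq:five}
z=(du_id^{-1})^{-1}\,(ds_id^{-1})\,(dy_id^{-1})\,(ds_id^{-1})^{-1}\,(du_id^{-1}).
\end{equation}
All five factors lie in $H$.

For $y\in U^-$, each entry of $dyd^{-1}-I$ is $a$ times a polynomial in $a$ and the entries of $y$. So $du_id^{-1}$ and $dy_id^{-1}$ tend to $1$ as $a\to0$, uniformly in $i$.

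Let $W$ be a symmetric neighborhood of $e$ in $Q$. First choose $a\ne0$ so that $f(du_id^{-1})$ and $f(dy_id^{-1})$ lie in $W$ for all $i$. Now $d\in H$ is fixed, so we can choose $i$ with $f(ds_id^{-1})\in W$. By \eqref{eq:five}, $f(z)\in W^5$. As $W$ is arbitrary, $f(z)=e$. This contradiction proves the claim.

\begin{claim}\label{cl:2}
$S\subseteq G(\cO)$.
\end{claim}

Let $M\subseteq\fg$ be the $F$-span of $\Ad(G^+)\fv$. By density, $M$ is $G$-stable. The resulting representation $\psi\colon G\to\SL(M)$ is non-trivial, because $\gamma$ acts on $\fv$ with weight $\nu\neq0$. So $\psi$ has finite kernel and is a finite morphism. Since $\cO$ is integrally closed in $K$, an element $s\in G(K)$ for which $\psi(s)$ has entries in $\cO$ must lie in $G(\cO)$.

Suppose that $s\in S\setminus G(\cO)$. By the above, $\Ad(sh)X\notin\fg\otimes\cO$ for some $h\in G^+$ and $X\in\fv$. Use Lemma \ref{l:iwa} to write $sh=cp$, with $c\in G(\cO)$ and $p\in P(K)$. The vector $Y=\Ad(p)X$ lies in $\fv\otimes K$ but not in $\fv\otimes\cO$. Let $t^{-1}$ be a coordinate of $Y$ of least valuation, in an $F$-basis of $\fv$. Then $t\in\fm$, $tY\in\fv\otimes\cO$ and $\overline{tY}\ne0$.

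The element $h\,x(tX)h^{-1}$ is the class of a family in $G^+$ which tends to $1$, so it lies in $S$. Hence $S$ also contains
\[
s\,h\,x(tX)\,h^{-1}s^{-1}=c\,x(tY)\,c^{-1}\in G(\cO).
\]
The reduction of this element is conjugate to a non-trivial element of $U(k)$, so it is not central. This contradicts Claim \ref{cl:1} and proves Claim \ref{cl:2}.

By the two claims, the class $g$ of $(g_i)$ lies in $G(\cO)$, and $\bar g\in Z(k)$. As $Z$ is finite over $F$, each entry of $\bar g$ is algebraic over $F$. By Lemma \ref{l:root}, the entries of $g_i$ converge in $\hF$. The limit matrix satisfies every polynomial equation over $F$ that $\bar g$ satisfies, so it lies in $Z(\hF)$.
\end{proof}

\begin{proposition}\label{p:quot}
Let $D$ be a subgroup of $C\cap H$. Then $H/D$ fails to be minimal if and only if there is a subgroup $D'\ne D$ of $C$ with $D'\cap H=D$.
\end{proposition}

\begin{proof}
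Given $D'$, the continuous homomorphism $H\to\overline H/D'$ has kernel $D$. Take a net in $H$ converging to a point of $D'\setminus D$. Its image tends to the identity in $\overline H/D'$. It does not do so in $H/D$, since $D$ is finite. Hence $H/D$ is not minimal.

Conversely, suppose that $H/D$ is not minimal. Then there are a continuous homomorphism $f$ with kernel $D$, an open neighborhood $W$ of $1$ in $H$, and elements $g_i\in H\setminus WD$ with $f(g_i)\to e$ along an ultrafilter. By Proposition \ref{p:key}, $g_i\to z$ for some $z\in C$, and clearly $z\notin D$. If $z^j\in H$, then $f(z^j)=\lim f(g_i)^j=e$, so $z^j\in D$. Thus $D'=\langle z\rangle D$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
Item (1) is the case $D=\{1\}$ of Proposition \ref{p:quot}.

For (2), Fact \ref{f:alg}(1) shows that a closed normal subgroup of $H$ either contains $\cl_H(G^+)$ or is a subgroup $D$ of $C\cap H$. If $C\subseteq H$, then all the groups $H/D$ are minimal by Proposition \ref{p:quot}. If $C\not\subseteq H$, then taking $D'=C$ shows that $H/(C\cap H)$ is not minimal.
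\end{proof}

Over a local field, anisotropic groups are compact and hence minimal. This does not persist.

\begin{example}\label{e:aniso}
Give $F=\R((t))$ the $t$-adic topology. A sum of squares in $F$ equals $1$ only if all its terms lie in $\R[[t]]$. So $\SO(3,F)=\SO(3,\R[[t]])$. Euclidean convergence of each power series coefficient defines a coarser Hausdorff group topology on this group. It is strictly coarser, since it is not discrete on $\SO(3,\R)$. Thus $\SO(3,F)$ is not minimal, although $\SO_3$ is adjoint and $F$ is complete.
\end{example}

\begin{proposition}\label{p:conv}
Let $F$ be a non-discrete locally bounded field which is not a V-field. Then $\STP(n,F)$ is not minimal. Neither is any $H$ with $G^+\le H\le G(F)$, where $G$ is an absolutely almost simple isotropic $F$-group.
\end{proposition}

\begin{proof}
By Lemma \ref{l:lb}, $F$ has a strictly coarser Hausdorff field topology. It induces coarser Hausdorff group topologies on both groups. These differ from the original ones on $e_{1n}(F)$ and on $V(F)\cong\fv$, respectively.
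\end{proof}

\subsection{The groups $\SL(n,F)$ and $\PGL(n,F)$}

\begin{fact}\label{f:ab}
A minimal abelian group is precompact \cite{PS}. A dense totally minimal subgroup of a topological group meets each closed normal subgroup $L$ in a dense subgroup of $L$ \cite{DP}.
\end{fact}

\begin{theorem}\label{t:SL}
Let $F$ be a V-field and let $n\ge2$.
\begin{enumerate}
\item $\SL(n,F)$ is minimal if and only if $(R_n)$ holds.
\item $\SL(n,F)$ is totally minimal if and only if $\PSL(n,F)$ is minimal, and this happens if and only if $\mu_n(F)=\mu_n(\hF)$.
\item $\PGL(n,F)$ is minimal. It is totally minimal if and only if the group $A=F^\times/\cl\{t^n:t\in F^\times\}$ is compact.
\end{enumerate}
\end{theorem}

\begin{proof}
For $G=\SL_n$ we have $G^+=\SL(n,F)$. This group is dense in $\SL(n,\hF)$, which is generated by elementary matrices. So $C=\mu_n(\hF)I$. Now (1) and (2) follow from Theorem \ref{t:B} and from Proposition \ref{p:quot} with $D=\mu_n(F)I$.

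For $G=\PGL_n$ the center is trivial and $G(F)=\PGL(n,F)$. The topology of $G(F)$ is the quotient topology, because $\GL_n\to\PGL_n$ has a regular section on each open set $\{g_{ij}\ne0\}$. So $\PGL(n,F)$ is minimal.

Here $G^+$ is the image of $\SL(n,F)$. The determinant $\GL(n,F)\to F^\times$ is open, so it identifies $G(F)/\cl(G^+)$ with $A$. It remains to see that $A$ is totally minimal only if it is compact. If $A$ is totally minimal, then by Fact \ref{f:ab} its completion is compact and $A$ contains all finite subgroups of the completion. The completion has exponent dividing $n$, so it equals $A$.
\end{proof}

If $F\subseteq\R$, then $A$ has at most two elements. So $\PGL(n,F)$ is totally minimal for every $n$, which answers \cite[Question 4.13]{MS}. (This special case can also be deduced from the total minimality of $\PGL(n,\R)$.) In contrast, for $F=\Q((t))$ the group $A$ is infinite and discrete. So $\PGL(n,\Q((t)))$ is minimal but not totally minimal.

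\section{A strictly minimal field which is not locally retrobounded}\label{s:exotic}

We use convergence in measure with respect to a family of valuations. The valuations differ enough to destroy retroboundedness. On the other hand, their coarsenings depend only on the tail of the parameter, so that the zero--one law forces strict minimality.

\subsection{The topology}

Let $\Gamma=\bigoplus_{j\ge1}\Z\eps_j$, ordered by the sign of the last non-zero coordinate. Let $\Delta_j$ be the convex subgroup generated by $\eps_1,\dots,\eps_j$. For $\alpha\in\Gamma\cup\{\infty\}$, we write $\alpha>\Delta_j$ if $\alpha$ exceeds every element of $\Delta_j$. Let $\Omega=\{\pm1\}^{\{1,2,\dots\}}$, with the uniform product probability measure $\PP$.

For $\omega\in\Omega$, let $v_\omega$ be the monomial valuation on $E=\Q(t_1,t_2,\dots)$ which is trivial on $\Q$ and satisfies $v_\omega(t_j)=\omega_j\eps_j$. Thus the value of a polynomial is the least value of its monomials. The residue field is $\Q$, and consequently
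\begin{equation}\label{eq:sq}
v_\omega(x^2+y^2)=2\min\{v_\omega(x),v_\omega(y)\}.
\end{equation}
In particular, $\eta_j=t_j/(1+t_j^2)$ satisfies $v_\omega(\eta_j)=\eps_j$ for every $\omega$.

\begin{definition}
For $x\in E$ and $j\ge1$, put
\[
A_j(x)=\Omega\setminus\{\omega:v_\omega(x)>\Delta_j\},\qquad U_j=\{x\in E:\PP(A_j(x))<2^{-j}\}.
\]
\end{definition}

The set $A_j(x)$ is clopen, as $x$ involves finitely many variables. The class of $v_\omega(x)$ in $\Gamma/\Delta_j$ does not depend on $\omega_1,\dots,\omega_j$. Hence
\begin{equation}\label{eq:tail}
\text{$A_j(x)$ is invariant under changes of the first $j$ coordinates.}
\end{equation}

\begin{lemma}\label{l:top}
The sets $U_j$ form a base at $0$ for a non-discrete metrizable field topology $\tau$ on $E$. The sets
\[
B_j=\{b:v_\omega(b)\ge-\eps_j\text{ for all }\omega\}
\]
are bounded, and $\tau$ is not locally retrobounded.
\end{lemma}

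\begin{proof}
We have $A_j(x)\subseteq A_{j+1}(x)$, and both $A_j(x\pm y)$ and $A_j(xy)$ lie in $A_j(x)\cup A_j(y)$. So $U_{j+1}\pm U_{j+1}\subseteq U_j$ and $U_{j+1}U_{j+1}\subseteq U_j$. If $0\ne a\in\Q(t_1,\dots,t_j)$, then $aU_j=U_j$ and $a\notin U_j$. For $x\neq-1$ we have $A_j(x/(1+x))\subseteq A_j(x)$, so $(1+U_j)^{-1}\subseteq1+U_j$. Thus we obtain a first countable Hausdorff field topology. It is not discrete, since $\eta_j\to0$. The set $B_j$ is bounded because $B_jU_l\subseteq U_l$ for $l\ge j$.

Let $y_j=1/(1+t_j^2)$. We have $v_\omega(y_j)=0$ if $\omega_j=1$, and $v_\omega(1-y_j)=0$ if $\omega_j=-1$. So neither $y_j$ nor $1-y_j$ lies in $U_1$. If $(E\setminus U_1)^{-1}$ were bounded, then $1-y_j=\eta_j^2y_j^{-1}$ would tend to $0$, a contradiction.
\end{proof}

\subsection{Strict minimality}

\begin{proposition}\label{p:strict}
The field $(E,\tau)$ is strictly minimal.
\end{proposition}

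\begin{proof}
Let $\sigma\subsetneq\tau$ be a vector topology on $E$ over $(E,\tau)$. Then some $U_l$ is not a $\sigma$-neighborhood of $0$. Let $W_0$ be an arbitrary $\sigma$-neighborhood of $0$. We show that $1\in W_0$, so that $\sigma$ is not Hausdorff.

Choose $\sigma$-neighborhoods $W_r$ of $0$ with $W_{r+1}+W_{r+1}\subseteq W_r$ for $r\geq 0$. Choose $q$ with $U_q\subseteq W_1$.

For each $r\ge1$ there is a $\sigma$-neighborhood $W'$ of $0$ with $B_rW'\subseteq W_{r+1}$. Indeed, take a $\tau$-neighborhood $O$ and a $\sigma$-neighborhood $W$ of $0$ with $OW\subseteq W_{r+1}$. Take $\lambda\ne0$ with $\lambda B_r\subseteq O$, and put $W'=\lambda W$. Since $W'\not\subseteq U_l$, we can choose $x_r$ such that
\begin{equation}\label{eq:xr}
B_rx_r\subseteq W_{r+1}\qquad\text{and}\qquad\PP(A_l(x_r))\ge2^{-l}.
\end{equation}

The set $A$ of points which lie in $A_l(x_r)$ for infinitely many $r$ has measure at least $2^{-l}$. Let $A^{(j)}$ be the set of points obtained from points of $A$ by arbitrary changes of the first $j$ coordinates. The increasing union $\bigcup_jA^{(j)}$ is a tail event of positive measure. By Kolmogorov's zero--one law, it has measure $1$. Fix $j\ge\max\{l,q\}$ with $\PP(A^{(j)})>1-2^{-q}$.

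By \eqref{eq:tail} and the inclusion $A_l(x_r)\subseteq A_j(x_r)$, each point of $A^{(j)}$ lies in $A_j(x_r)$ for infinitely many $r$. Hence there is $m>j$ such that
\begin{equation}\label{eq:cover}
\PP\Big(\bigcup_{r=j+1}^mA_j(x_r)\Big)>1-2^{-q}.
\end{equation}

Put $\eta=\eta_{j+1}$, and for $j<r\le m$ let
\[
b_r=\frac{x_r}{x_r^2+\eta^2},\qquad c_r=\frac{\eta^2}{x_r^2+\eta^2}=1-b_rx_r.
\]
By \eqref{eq:sq}, we have $v_\omega(b_r)\ge-\eps_{j+1}$ and $v_\omega(c_r)\ge0$ for all $\omega$. If $\omega\in A_j(x_r)$, then moreover
\[
v_\omega(c_r)=2\eps_{j+1}-2v_\omega(x_r)>\Delta_j .
\]
So the product $c=c_{j+1}\cdots c_m$ satisfies $v_\omega(c)>\Delta_j$ on the union in \eqref{eq:cover}. As $j\ge q$, it follows that $c\in U_q\subseteq W_1$.

Finally, telescoping gives
\[
1-c=\sum_{r=j+1}^m(c_{j+1}\cdots c_{r-1}b_r)\,x_r .
\]
The coefficient of $x_r$ lies in $B_{j+1}\subseteq B_r$. By \eqref{eq:xr},
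\[
1-c\in W_{j+2}+\dots+W_{m+1}\subseteq W_{j+1}\subseteq W_1.
\]
Therefore $1\in W_1+W_1\subseteq W_0$.
\end{proof}

A coarser ring topology is in particular a vector topology. So $\tau$ is also a minimal ring topology on a field which comes from no valuation and no absolute value. By Lemma \ref{l:lb}, it is not even locally bounded.

\subsection{Triangular groups over $E$}

\begin{proof}[Proof of Theorem \ref{t:C}]
By Lemma \ref{l:top}, Proposition \ref{p:strict} and Theorem \ref{t:A}, it remains to show that $E$ is $n$-rigid exactly when $n$ is odd.

Let $n$ be odd. The polynomial $1+X+\dots+X^{n-1}$ has no root in the residue field $\Q$. So $v_\omega(1+x+\dots+x^{n-1})\le0$ for all $x$ and $\omega$. Hence $A_j(x-1)\subseteq A_j(x^n-1)$. Thus $x^n\to1$ implies $x\to1$, and $E$ is $n$-rigid.

Let $n$ be even. The elements $s_r=(1-t_r^2)/(1+t_r^2)$ satisfy $v_\omega(s_r-\omega_r)=2\eps_r$. Let $D_j\le E^\times$ be generated by the $s_r$ with $r>j$. For each $d\in D_j$ there is a finite, possibly empty, product $\chi_d$ of coordinate functions on $\Omega$ such that
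\[
v_\omega(d-\chi_d(\omega))>\Delta_j\qquad\text{for all }\omega.
\]
In particular, $d^2\in1+U_j$.

The sets $D_j(1+U_j)$ form a base at $1$ for a coarser group topology $\rho$ on the abelian group $E^\times$. Squaring is continuous from $\rho$ to $\tau$, and hence so is $x\mapsto x^n$. Also, the $\rho$-closure of $\{1\}$ lies in $\{\pm1\}$.

Suppose that $-1=d(1+x)$ with $d\in D_1$. Then $x=-1-d^{-1}$, so $v_\omega(x)=0$ wherever $\chi_d(\omega)=1$. This set has measure at least $1/2$, so $x\notin U_1$. Thus $-1\notin D_1(1+U_1)$, and $\rho$ is Hausdorff.

Finally, $s_r\to1$ in $\rho$, while $s_r-1\notin U_1$ for all $r$. So $\rho$ is strictly coarser, and $E$ is not $n$-rigid.
\end{proof}

In particular, the minimality of $\STP(2,F)$ in \cite[Theorem 3.4]{MS} does not extend to all strictly minimal fields. Our proof of Theorem \ref{t:B} uses retroboundedness, and we leave the following open.

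\begin{question}
Is $\PGL(n,F)$ minimal for every strictly minimal field $F$? Is $\PGL(n,E)$ minimal?
\end{question}

\section{Fermat primes and minimality of special linear groups}\label{s:fermat}

In \cite[Theorem 5.5]{MS}, Fermat primes are characterized by the minimality of $\SL(p-1,F)$ for $F=\Q(i)$, and for $F=\Q$ with the $p$-adic topology. They can now be characterized by minimality over all V-fields at once. They are also detected by a single field which embeds topologically in no local field, namely $\R(t)$ with the $(t^2+1)$-adic topology.

\begin{theorem}
For an odd prime $p$ the following are equivalent:
\begin{enumerate}
\item $p$ is a Fermat prime;
\item $\SL(p-1,F)$ is minimal for every V-field $F$;
\item $\STP(p-1,F)$ is minimal for every V-field $F$ of characteristic $\ne2$;
\item $\SL(p-1,\R(t))$ is minimal for the $(t^2+1)$-adic topology.
\end{enumerate}
\end{theorem}

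\begin{proof}
Condition (1) says that $p-1$ is a power of $2$. In that case every V-field satisfies $(R_{p-1})$. So (2), (3) and (4) hold by Theorem \ref{t:SL} and Corollary \ref{c:tri}.

Suppose instead that an odd prime $\ell$ divides $p-1$. The completion of $\R(t)$ has residue field $\C$, so by Hensel's lemma it contains a root of unity of order $\ell$. The only roots of unity in $\R(t)$ are $\pm1$. Thus $(R_{p-1})$ fails for $\R(t)$, and (2), (3) and (4) all fail.
\end{proof}

\end{document}
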